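# Normal Monomial Subrings with Transcendental Poincaré Series

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the Serre–Kaplansky rationality question for normal monomial subrings. We construct, over every field, a normal monomial subring whose Poincaré series is transcendental, and we compute this series. The ring can be chosen simplicial, in which case it defines an abelian quotient singularity over $\mathbb C$. It can also be chosen to be the Ehrhart ring of a polytope with the integer decomposition property. The main tool is an integer rounding theorem that prescribes the multiplication table of an Artinian reduction of a normal subring.

## Introduction

Let $K$ be a field, let $\Lambda\subset\mathbb N^n$ be a finitely generated semigroup, and let $R=K[\Lambda]\subset K[x_1,\ldots,x_n]$ be its *monomial subring*. This ring is *normal* exactly when $\Lambda=\mathbb Z\Lambda\cap\mathbb R_+\Lambda$. The *Poincaré series* of a positively graded $K$-algebra $R$, with maximal graded ideal $\mathfrak m$, is
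$$P_R(t)=\sum_{i\ge0}\dim_K\operatorname{Tor}^R_i(K,K)\,t^i .$$
It depends only on the local ring $R_{\mathfrak m}$. Three kinds of algebras will occur: (a) *simplicial* normal subrings, here those containing a power of each variable; (b) *Ehrhart rings* $A(Q)$ of lattice polytopes, which are standard graded exactly when $Q$ has the *integer decomposition property*; and (c) Artinian algebras with $\mathfrak m^3=0$.

Serre and Kaplansky asked whether Poincaré series are rational, and Anick [1] showed that they need not be. For monomial subrings, irrational series were found by Roos and Sturmfels [16], by Fröberg and Roos [6], and by Löfwall, Lundqvist and Roos [12]. These three examples come from monomial curves, and none is normal. The series is rational for Koszul algebras, for generic toric rings [7], and for normal monomial subrings of dimension two (see [10, 15]). To our knowledge, the question has remained open for normal monomial subrings in general. The purpose of this paper is to answer it in the negative.

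A dictionary between normality and integer rounding was developed by Dupont [5, Corollary 1.1.8, Theorem 1.2.5], along with the stability of normality under duplication [5, Theorem 3.1.3]. We use rounding to construct rings. Modulo the pure powers, a product of two monomials of a simplicial normal subring survives precisely when rounding down is additive on their exponents. The monomial basis behind this description is classical [17].

In Section 1 we show that these surviving products can be prescribed. Given a *convex pair* $(\mathcal A,\mathcal E)$ (Definition 1.1), let $A_w$ be the algebra with $\mathfrak m^3=0$ whose nonzero quadratic monomials are indexed by $\mathcal E$, with $w$ additional socle variables.

**Theorem 1.5.** *For every convex pair there is a simplicial normal monomial subring $R\subset K[x_1,\ldots,x_n]$ such that $P_R=(1+t)^nP_{A_w}$ for some $w$.*

In Section 2 we obtain a convex pair from a system of four stacks that rotates binary words. In Section 3 we show that the periodic orbits of this system determine $P_{A_w}$. Let $N_k$ be the number of binary words of length $k$ up to rotation, and set
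$$\nu(t)=\sum_{k\ge1}N_k\,t^{4k+8},\qquad \Delta_e(t)=1-et-1984t^2+2112t^3+4608t^4-(1+t)\nu(t).$$

**Theorem 3.5.** *There are an integer $e$ and a semigroup $\Lambda\subset\mathbb N^n$ such that, for every field $K$, the ring $R=K[\Lambda]$ is normal and simplicial and $P_R=(1+t)^n/\Delta_e$. This series satisfies no nonzero linear differential equation with polynomial coefficients. In particular it is transcendental.*

It follows that a quotient singularity can have a transcendental Poincaré series (Corollary 3.6). In Section 4 we duplicate variables to reach the standard graded case.

**Theorem 4.2.** *There is a lattice polytope $Q$ with the integer decomposition property such that, over every field, $A(Q)$ has the transcendental Poincaré series $(1+t)^{\dim Q+1}/\Delta_e$.*

Several ideas below have earlier sources. The passage from rings with $\mathfrak m^3=0$ to noncommutative Hilbert series is due to Löfwall [11]. Products of free algebras and their modules were used to produce irrational series in [1, 9, 13], and Anick [2] encoded undecidable problems in such series. Lemma 1.3 is a case of the terminal lemma [14]. What we add is the rounding theorem and a configuration that satisfies its convexity hypotheses.

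Background on semigroup rings and infinite resolutions can be found in [4] and [3]. We will use repeatedly that
$$P_R=(1+t)\,P_{R/(f)}\tag{1}$$
when $f\in\mathfrak m\setminus\mathfrak m^2$ is a homogeneous nonzerodivisor [3, Proposition 3.3.5].

## 1. Integer rounding and Artinian reductions

Let $U$ be a free abelian group of rank $r$. A *functional* is a homomorphism $U\to\mathbb Z$. Fix a functional $\deg$, a finite set $\mathcal A$ of elements of degree one that generates $U$, and a set $\mathcal E\subset\mathcal A+\mathcal A$.

**Definition 1.1.** The pair $(\mathcal A,\mathcal E)$ is *convex* if:

(c₁) $\operatorname{conv}(\mathcal A)\cap U=\mathcal A$, and each element of $\mathcal A$ is a vertex of $\operatorname{conv}(\mathcal A)$;

(c₂) $(\mathcal A+\mathcal A)\cap\operatorname{conv}(\mathcal E)=\mathcal E$;

(c₃) for each $a\in\mathcal A$ one has $2a\notin\mathcal E$, and $a+b\in\mathcal E$ for some $b\in\mathcal A$.

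For $w\in\mathbb N$, let $A_w$ be the standard graded algebra with basis $1$ in degree zero, $e_a$ $(a\in\mathcal A)$ and $z_1,\ldots,z_w$ in degree one, and $e_c$ $(c\in\mathcal E)$ in degree two. The only nonzero products of basis elements of positive degree are $e_ae_b=e_{a+b}$ with $a+b\in\mathcal E$.

For the rest of this section the pair is convex, and $p$ is a prime larger than a bound depending only on the pair. Write $[x]\in\{0,\ldots,p-1\}$ for the residue of $x$, and set $G=U/pU$. A functional $\chi$ is *admissible* if
$$0\le\chi(u)<p\qquad\text{for all }u\in\mathcal A\cup\mathcal E.$$
There are finitely many admissible functionals. A pair $g,h$ of nonzero elements of $G$ is *carry-free* if
$$[\chi(g)]+[\chi(h)]<p\qquad\text{for every admissible }\chi.$$

Any functional becomes nonnegative on $\mathcal A$ after a multiple of $\deg$ is added to it.

**Lemma 1.2.** (a) *If $\lambda\ge0$ on $\mathcal A$, there is a constant $C$, independent of $p$, such that $\lambda+k\deg$ is admissible for $0\le k\le p/2-C$.*

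(b) *If $a,b\in\mathcal A$ and $a+b\notin\mathcal E$, then $\chi(a+b)\ge p$ for some admissible $\chi$.*

**Proof.** By (c₃), a functional that is nonnegative on $\mathcal A$ is admissible as soon as it is less than $p$ on $\mathcal E$. This gives (a). For (b), condition (c₂) provides a functional $\lambda$ with $\lambda(a+b)\ge2+\max_{\mathcal E}\lambda$, and we may assume $\lambda\ge0$ on $\mathcal A$. Choose $k\ge0$ so that $\chi=\lambda+k\deg$ has maximum $p-2$ or $p-1$ on $\mathcal E$. □

**Lemma 1.3.** *Let $p>3$ and let $\alpha,\beta,\gamma$ be nonzero residues. If $[k\alpha]+[k\beta]+[k\gamma]=p$ for $1\le k<p/2$, then $(\alpha,\beta,\gamma)$ is a permutation of $(1,1,-2)$.*

**Proof.** Consider the odd functions $B_\alpha(k)=[k\alpha]-p/2$ on $(\mathbb Z/p)^*$. Dirichlet's theorem that $L(1,\psi)\neq0$ gives $\sum_{k=1}^{p-1}k\psi(k)\ne0$ for every odd character $\psi$. Hence the translates $B_\alpha$ of $B_1$ span the space of odd functions. Since $B_{-\alpha}=-B_\alpha$, one representative from each pair $\pm\alpha$ gives a basis.

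The triple $(1,1,-2)$ satisfies the hypothesis. Therefore $B_\alpha+B_\beta+B_\gamma=2B_1+B_{-2}$, and the assertion follows by comparing coefficients. □

**Proposition 1.4.** *The carry-free pairs are exactly the images of the pairs $a,b\in\mathcal A$ with $a+b\in\mathcal E$.*

**Proof.** These pairs are carry-free by the definition of admissibility. Conversely, let $g,h$ be carry-free, and fix a basis $\lambda_1,\ldots,\lambda_r$ of the functionals. We will apply Lemma 1.2(a) only to finitely many functionals that do not depend on $p$.

*Step 1: $\deg g$ and $\deg h$ are nonzero modulo $p$.* Suppose that $\deg g=0$.

Case (I): $\deg h=0$. Some functional $\lambda$ of the form $\lambda_i$ or $\lambda_i+\lambda_j$ is nonzero on both $g$ and $h$. Adding multiples of $\deg$ to $\lambda$ and to $-\lambda$ gives admissible functionals $\chi,\chi'$ with
$$[\chi(g)]+[\chi'(g)]=p=[\chi(h)]+[\chi'(h)].$$
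One of them violates the carry-free condition.

Case (II): $\deg h\ne0$. Choose $i$ with $\lambda_i(g)\ne0$. One of $\pm\lambda_i,\pm2\lambda_i$, say $\lambda$, has $[\lambda(g)]\ge2p/3$. By Lemma 1.2(a), the admissible functionals $\lambda+k\deg$ take at least $p/2-O(1)$ different values on $h$. One of these values has residue at least $p/3$, a contradiction.

*Step 2: two of $g$, $h$, $f=-g-h$ have degree one.* The functional $k\deg$ is admissible for $1\le k<p/2$. Hence $\deg f\ne0$, and Lemma 1.3 applies to the three degrees.

Call the two elements of degree one $u$ and $v$. For admissible $\chi$, the number $[\chi(g)]+[\chi(h)]+[\chi(f)]$ is a multiple of $p$ smaller than $2p$. Consequently
$$[\chi(u)]+[\chi(v)]\le p.\tag{2}$$

*Step 3: $u$ and $v$ are images of elements of $\mathcal A$.* Let $\lambda$ be $\lambda_i$, shifted by a multiple of $\deg$ so as to be nonnegative on $\mathcal A$. Let $x\ge y$ be the residues of $\lambda(u)$ and $\lambda(v)$, and put $k_0=\lfloor p/2-C\rfloor$. By (2),
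$$[x+k]+[y+k]\le p\qquad(0\le k\le k_0).$$
If $x+k_0<p$, then $k=k_0$ gives $x+y\le2C+2$. Otherwise $k=p-1-x$ gives $x-y\ge p-2$, so $x\ge p-2$ and $y\le1$. In both cases $x$ and $y$ are congruent to integers bounded independently of $p$.

Thus $u$ and $v$ have representatives $a,b\in U$ in a finite set independent of $p$. As $p$ is large, $\deg a=\deg b=1$.

Suppose $a\notin\mathcal A$. By (c₁) there is a functional $\lambda\ge0$ on $\mathcal A$ with $\lambda(a)\le-3$. If $\lambda(b)<0$, then $\chi=\lambda$ violates (2). If $\lambda(b)\ge0$, take $\chi=\lambda+k\deg$ with $k=-1-\lambda(a)\ge2$. Then $[\chi(a)]=p-1$ and $[\chi(b)]\ge2$, which again violates (2). Hence $a\in\mathcal A$, and likewise $b\in\mathcal A$.

*Step 4.* If $\{g,h\}$ is the image of $\{a,b\}$, then $a+b\in\mathcal E$ by Lemma 1.2(b). Otherwise we may assume that $g,h$ are the images of $a$ and $-a-b$. We exclude this possibility.

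If $a\ne b$, then, since $b$ is a vertex, there is an admissible $\chi$ with $\chi(b)=0<\chi(a)$. For it, $[\chi(g)]+[\chi(h)]=p$.

If $a=b$, then (c₃) and Lemma 1.2(b) give an admissible $\chi$ with $p/2<\chi(a)<p$. For it, $[\chi(g)]+[\chi(h)]=2p-\chi(a)>p$. □

**Theorem 1.5.** *Let $\chi_1,\ldots,\chi_n$ be the admissible functionals, and let*
$$\Lambda=\{u\in\mathbb N^n\mid u\equiv(\chi_1(g),\ldots,\chi_n(g))\pmod p\ \text{ for some }g\in G\}.$$
*Then $R=K[\Lambda]$ is normal and simplicial. Moreover $R/(x_1^p,\ldots,x_n^p)\simeq A_w$, where $w=p^r-1-|\mathcal A|-|\mathcal E|$, and $P_R=(1+t)^nP_{A_w}$.*

**Proof.** The semigroup $\Lambda$ is the intersection of $\mathbb N^n$ with a lattice containing $p\mathbb Z^n$. Hence $R$ is normal and simplicial.

Every nonzero $g\in G$ is nonzero under at least two admissible functionals. If $\deg g\ne0$, take $\deg$ and $2\deg$. If $\deg g=0$, take two shifts of a suitable $\lambda_i$.

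It follows that the monomials $m_g=\prod_ix_i^{[\chi_i(g)]}$ are distinct. Rounding exponents down to multiples of $p$ shows that they form a basis of $R$ over $K[x_1^p,\ldots,x_n^p]$. It also follows that $x_i^j\notin R$ for $0<j<p$. Thus $x_1^p,\ldots,x_n^p$ is a regular sequence that is linearly independent modulo $\mathfrak m^2$.

Let $g,h\neq0$. Modulo this sequence, $m_gm_h$ equals $m_{g+h}$ if the pair is carry-free, and equals zero otherwise. For large $p$, the set $\{0\}\cup\mathcal A\cup\mathcal E$ embeds in $G$. Proposition 1.4 therefore identifies the quotient with $A_w$, the $z_i$ corresponding to the remaining elements of $G$. The last assertion follows from (1). □

## 2. Convex pairs arising from stacks

Consider four stacks and nine *symbols*
$$0_1,\ 1_1,\ \#_1;\qquad 0_2,\ 1_2,\ \#_2;\qquad 0_3,\ 1_3;\qquad \#_4,$$
where the subscript is the stack to which the symbol belongs. There are six *main states* $q_1,\ldots,q_6$. A *rule* $(\sigma,q)\to(\tau,q')$ removes $\sigma$ from the top of its stack, places $\tau$ on its stack, and changes the state from $q$ to $q'$. We use the following twelve rules, where $c\in\{0,1\}$:
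$$\begin{array}{ll}
\text{(R1)}\ \ (c_1,q_1)\to(c_3,q_2), &\quad \text{(R5)}\ \ (c_3,q_4)\to(c_2,q_5),\\
\text{(R2)}\ \ (\#_4,q_2)\to(\#_2,q_3), &\quad \text{(R6)}\ \ (\#_4,q_5)\to(\#_1,q_6),\\
\text{(R3)}\ \ (c_1,q_3)\to(c_2,q_3), &\quad \text{(R7)}\ \ (c_2,q_6)\to(c_1,q_6),\\
\text{(R4)}\ \ (\#_1,q_3)\to(\#_4,q_4), &\quad \text{(R8)}\ \ (\#_2,q_6)\to(\#_4,q_1).
\end{array}$$
Each rule involves two different stacks, and no pair (symbol, state) occurs twice in the list. All rules entering a given state write on the same stack, and all rules leaving it read the same stack.

To obtain convexity we subdivide the rules. Replace each symbol $\sigma$ by a word $\sigma^1\sigma^2\sigma^3\sigma^4$ of four new *letters* belonging to the same stack, with $\sigma^4$ on top. For each rule $(\sigma,q)\to(\tau,q')$ introduce three new *intermediate states* $s_1,s_2,s_3$. Put $s_0=q$ and $s_4=q'$, and replace the rule by the four *steps*
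$$(\sigma^{5-j},s_{j-1})\to(\tau^j,s_j),\qquad j=1,\ldots,4.\tag{3}$$
The two pairs in (3) are the *ends* of the step. For $1\le j\le3$ we say that, in the state $s_j$, the symbol $\sigma$ is *cut at $4-j$* and the symbol $\tau$ is *cut at $j$*.

There are 36 letters, 42 states and 48 steps. Each pair (letter, state) is an end of at most one step.

Let $U$ be the largest torsion-free quotient of the free abelian group on the letters and states in which
$$\sigma^{5-j}+s_{j-1}=\tau^j+s_j$$
for every step. Call this element the *sum* of the step. Let $\mathcal A$ be the set of images of the 78 generators. Let $\mathcal E$ consist of the sums of the steps and the sums $a+b$ of two letters from different stacks.

A functional on $U$ is an integer function on the generators that respects the step equations. Direct substitution shows that the following are functionals.

(i) $\deg$ equals $1$ on all generators. The function $\kappa$ equals $1$ on states and $0$ on letters.

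(ii) For a symbol $\sigma$ and $1\le i\le3$, the function $F_{\sigma,i}$ equals $1$ on $\sigma^i$. It equals $-1$ on $\sigma^{i+1}$ and on the states in which $\sigma$ is cut at $i$, and is $0$ elsewhere.

(iii) Suppose integers $\omega(\sigma)$ and $\phi(q)$ satisfy $\omega(\sigma)+\phi(q)=\omega(\tau)+\phi(q')$ for every rule. Give $\sigma^4$ the value $\omega(\sigma)$, the other letters the value $0$, and $q$ the value $\phi(q)$. Give the intermediate states of a rule the common value of its two sides.

Let $\pi$ be the functional (iii) with $\omega=1$ and $\phi=0$. Let $\theta_1,\theta_2,\theta_3$ be the functionals (iii) for which $\omega$ and $\phi$ are the indicator functions of, respectively,
$$\{\#_1\},\{q_4,q_5\};\qquad\{\#_2\},\{q_1,q_2\};\qquad\{0_3,1_3\},\{q_1,q_5,q_6\}.$$
Then $(\theta_1,\theta_2,\theta_3)$ sends $q_1,\ldots,q_6$ to the distinct binary vectors
$$011,\quad010,\quad000,\quad100,\quad101,\quad001.\tag{4}$$

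**Lemma 2.1.** *If a convex combination of the 78 generators lies in $U$, then one generator has coefficient $1$. In particular the generators are distinct in $U$, and* (c₁) *holds.*

**Proof.** Let $u\in U$ be such a combination. Since $\kappa(u)$ is an integer, it involves only letters or only states.

Case (I): only letters. Suppose all coefficients are less than $1$. The integer $F_{\sigma,i}(u)$ is the difference of the coefficients of $\sigma^i$ and $\sigma^{i+1}$, so it vanishes. Thus the four letters of each symbol have equal coefficients, and $\pi(u)=1/4$, a contradiction.

Case (II): only states. If only main states occur, the assertion follows from (4), because a cube has no lattice points other than its vertices.

Suppose that an intermediate state occurs, with $\sigma$ cut at $4-j$ and $\tau$ cut at $j$. The integer $-F_{\sigma,4-j}(u)$ is the total coefficient of the states in which $\sigma$ is cut at $4-j$, so it equals $1$. The same holds for $\tau$. Hence every state that occurs has these two cuts, and belongs to a rule that joins $\sigma$ and $\tau$ in one direction or the other.

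If $(\sigma,q)$ is the side of that rule containing $\sigma$, the step equations show that the state equals
$$q+(\sigma^4+\cdots+\sigma^{5-j})-(\tau^1+\cdots+\tau^j).$$
Different rules give different $q$. After subtracting the common part we are back in the case of main states. □

**Proposition 2.2.** *The pair $(\mathcal A,\mathcal E)$ is convex. The sum of two letters from different stacks has only one expression as a sum of two generators. The sum of a step has exactly two, namely the ends of that step. In particular $|\mathcal E|=464+48=512$.*

**Proof.** Let $a,b$ be generators, possibly equal, with $a+b\in\operatorname{conv}(\mathcal E)$. The functional $\kappa$ is $1$ on the sums of steps and $0$ on the rest of $\mathcal E$. So $a$ and $b$ are not both states.

Case (I): $a$ and $b$ are letters. Then $a+b=\sum\mu_{cd}(c+d)$ is a convex combination over pairs of letters $c,d$ from different stacks. Let $\rho$ be the formal difference $\sum\mu_{cd}(c+d)-a-b$.

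Applying the $F_{\sigma,i}$ shows that $\rho$ has equal coefficients on the four letters of each symbol. At most two coefficients of $\rho$ can be negative, so none is. They add up to zero, hence $\rho=0$. Thus $\{c,d\}=\{a,b\}$ whenever $\mu_{cd}>0$. This proves both convexity and uniqueness for such sums.

Case (II): $a=\sigma^i$ is a letter and $b$ is a state. Then $a+b$ is a convex combination of sums of steps. Let $F$ be the sum of all the functionals in (ii).

On the sum of the $j$th step of a rule that reads $\sigma'$ and writes $\tau'$, the only nonzero values of these functionals are
$$F_{\sigma',4-j}=-1\quad(\text{if }j\le3),\qquad F_{\tau',j-1}=-1\quad(\text{if }j\ge2).\tag{5}$$
So $F=-1$ on first and last steps, and $F=-2$ on the others.

If $i\le3$, then $F_{\sigma,i}(a+b)\le0$ by (5). This forces $\sigma$ to be cut at $i$ in $b$, and then $(a,b)$ is an end of a step.

Let $i=4$, so that $F(a)=-1$. An intermediate state $b$ would give $F(a+b)=-3$, which is impossible. Hence $b$ is a main state, and $F(a+b)=F_{\sigma,3}(a+b)=-1$. By (5), each step in the combination is the first step of a rule reading $\sigma$ or the last step of a rule writing $\sigma$. It therefore has an end $(\sigma^4,q)$ with $q$ a main state. Thus $b$ is a convex combination of these states $q$, and by Lemma 2.1 it is one of them. Again $(a,b)$ is an end of a step.

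It remains to see that different steps have different sums. By (5), the sum of a step satisfies $F_{\sigma,i}=-1$ for some $\sigma,i$, and in that case $\sigma^{i+1}$ is the letter of one of its ends. Two steps with the same sum thus share a letter. Then they share an end, so they coincide.

This proves (c₂) and the assertions about expressions. Condition (c₃) follows, since every letter and every state occurs in a step. The four stacks have $12,12,8,4$ letters, which gives $464$ pairs of letters from different stacks. □

## 3. Periodic orbits and Poincaré series

Let $A=A_w$ be the algebra of the convex pair of Section 2, and put $e=78+w$. Writing $H$ for Hilbert series, we have $H_A(t)=1+et+512t^2$. The *quadratic dual* $A^!$ is the tensor algebra of the dual of the degree-one part of $A$, modulo the image of the transpose of the multiplication into degree two.

**Theorem 3.1** (Löfwall [11, Theorem 2.3]). *If $A$ is a standard graded $K$-algebra with $\mathfrak m^3=0$, then*
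$$\frac1{P_A(t)}=\frac{1+t^{-1}}{H_{A^!}(t)}-\frac{H_A(-t)}t .$$

By Proposition 2.2, $A^!$ is generated by the letters, the states and $z_1,\ldots,z_w$. Its defining relations are
$$ab+ba=0\quad\text{for letters }a,b\text{ from different stacks},\tag{6}$$
$$(as+sa)+(bs'+s'b)=0\quad\text{for each step }(a,s)\to(b,s').\tag{7}$$

Let $B$ be the algebra generated by the letters subject to (6). It has a basis of products $u=u_1u_2u_3u_4$, where $u_i$ is a word in the letters of stack $i$. Hence $H_B=1/D$, where
$$D=(1-12t)^2(1-8t)(1-4t)=1-36t+464t^2-2496t^3+4608t^4.$$
Let $M$ be the left $B$-module generated in degree one by the states and the $z_i$, with one relation $a\cdot s+b\cdot s'=0$ for each step.

**Lemma 3.2.** $H_{A^!}=H_B/(1-H_M)$.

**Proof.** The algebra $B$ is a graded Hopf algebra in which the letters are primitive of odd degree. It acts on the tensor algebra $T(M)$, the letters acting as graded derivations. The smash product $T(M)\#B$ has underlying graded vector space $T(M)\otimes B$. It is generated by $T(M)$ and $B$, subject to
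$$am-(-1)^{\deg m}ma=a\cdot m$$
for letters $a$ and homogeneous $m\in M$. Relations (6) and (7) hold in it, so there is a homomorphism $A^!\to T(M)\#B$.

Conversely, $B$ acts on $A^!$, a letter acting by the graded commutator. By (7) there is a $B$-linear map $M\to A^!$ that fixes the states and the $z_i$. It induces a homomorphism $T(M)\#B\to A^!$. The two homomorphisms are mutually inverse on generators. □

**Proposition 3.3.** $H_M=\big((42+w)t-48t^2+t\,\nu(t)\big)/D$.

**Proof.** Define a directed graph whose vertices are the pairs $(u,s)$, where $u$ is a basis monomial of $B$ and $s$ is a generator of $M$. The degree of $(u,s)$ is $\deg u+1$. Regard $u_i$ as the contents of stack $i$, with the top at the right.

For each basis monomial $u$ and each step $(a,s)\to(b,s')$, draw an edge from $(u\text{ with }a\text{ added},\,s)$ to $(u\text{ with }b\text{ added},\,s')$. The vertices have generating function $(42+w)t/D$, and the edges have generating function $48t^2/D$.

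As a vector space, $M$ is spanned by the vertices, with one relation $ua\cdot s+ub\cdot s'=0$ for each edge. If the step involves the stacks $i<i'$, this relation identifies the two endpoints up to the sign
$$-(-1)^{|u_{i+1}|+\cdots+|u_{i'}|},\tag{8}$$
where $|u_l|$ is the length of $u_l$.

By the properties of the rules noted in Section 2, each vertex has at most one incoming and one outgoing edge. Edges preserve degree. Hence every component is a finite path or a cycle.

A cycle consists of complete applications of rules. Along the four steps of a rule, $|u_{i'}|$ changes by one at each step, while the other lengths in (8) stay fixed. The four signs therefore alternate, and their product is $1$. Consequently every component contributes exactly one dimension to $M$. In each degree,
$$\dim M=\#\text{vertices}-\#\text{edges}+\#\text{cycles}.$$

We now count the cycles. Rules (R3) and (R7) each shorten a stack, so no cycle uses only one of these two types. Hence every cycle passes through $q_1$.

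To return from $q_1$ to $q_1$, stack 4 must have the symbol $\#$ on top. Also stack 1, read from the top in symbols, must begin with
$$b_1b_2\cdots b_k\,\#,\qquad k\ge1,\quad b_i\in\{0,1\}.$$
Conversely, under these conditions the rules act as follows.

- (R1) moves $b_1$ to stack 3.
- (R2)–(R4) place a marker and then $b_2,\ldots,b_k$ on stack 2, and move the marker of stack 1 to stack 4.
- (R5) places $b_1$ on stack 2, which now begins with $b_1b_k\cdots b_2\,\#$.
- (R6)–(R8) transfer these bits to stack 1, above a marker, and return the other marker to stack 4.

The net effect is to replace $b_1b_2\cdots b_k$ by $b_2\cdots b_kb_1$, leaving everything else unchanged.

A cycle is therefore specified uniquely by a binary word up to rotation, together with four arbitrary words, one at the bottom of each stack. The $k$ bits and two markers account for $4k+8$ letters. So the cycles have generating function $t\,\nu(t)/D$. □

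**Lemma 3.4.** *For all integers $d$ and $e$, the series $(1+t)^d/\Delta_e$ satisfies no nonzero linear differential equation with polynomial coefficients.*

**Proof.** Let $\varphi$ be Euler's function. The formula $N_k=\frac1k\sum_{l\mid k}\varphi(l)2^{k/l}$ gives
$$\nu(t)=-t^8\sum_{l\ge1}\frac{\varphi(l)}l\log(1-2t^{4l}).$$
Put $\zeta_k=2^{-1/(4k)}\exp(\pi\sqrt{-1}/(2k))$. On the segment $[0,\zeta_k]$, the number $2t^{4l}$ is real and at least $1$ only when $l=k$ and $t=\zeta_k$. Hence the terms with $l\ne k$ sum to a function holomorphic near this segment. So $\Delta_e$ continues analytically along $[0,\zeta_k)$ and has a logarithmic singularity at $\zeta_k$.

Suppose that $P=(1+t)^d/\Delta_e$ satisfies such an equation. The $\zeta_k$ have distinct arguments, so for some $k$ the leading coefficient of the equation has no zero on $(0,\zeta_k]$. Then $P$ continues holomorphically to $\zeta_k$. This makes $\Delta_e=(1+t)^d/P$ meromorphic there, a contradiction. □

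We can now prove the first main result.

**Theorem 3.5.** *Let $\Lambda\subset\mathbb N^n$ be the semigroup of Theorem 1.5 for the convex pair of Section 2, and let $e=p^r-513$. For every field $K$, the simplicial normal subring $R=K[\Lambda]$ has*
$$P_R(t)=\frac{(1+t)^n}{1-et-1984t^2+2112t^3+4608t^4-(1+t)\sum_{k\ge1}N_kt^{4k+8}}.$$
*This series satisfies no nonzero linear differential equation with polynomial coefficients. In particular it is transcendental.*

**Proof.** Here $w=p^r-1-78-512$, so $e=78+w$. Lemma 3.2 and Proposition 3.3 give
$$\frac1{H_{A^!}}=D-(42+w)t+48t^2-t\nu=H_A(-t)-2496t^3+4608t^4-t\nu.$$
By Theorem 3.1,
$$\frac1{P_A}=H_A(-t)-(1+t)\big(2496t^2-4608t^3+\nu\big)=\Delta_e.$$
Now apply Theorem 1.5 and Lemma 3.4. For the last assertion, recall that every algebraic power series satisfies a nonzero linear differential equation with polynomial coefficients [18]. □

**Corollary 3.6.** *For every large prime $p$ there is a finite elementary abelian $p$-group $\Gamma$ of diagonal matrices such that the invariant ring $\mathbb C[x_1,\ldots,x_n]^\Gamma$ has a transcendental Poincaré series.*

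**Proof.** The reduction of $\Lambda$ modulo $p$ is a subspace $\mathcal C$ of $\mathbb F_p^n$. Let $\zeta$ be a primitive $p$th root of unity, and let $\Gamma$ consist of the matrices $\operatorname{diag}(\zeta^{c_1},\ldots,\zeta^{c_n})$ with $c\in\mathcal C^\perp$. Its invariant ring is $\mathbb C[\Lambda]$. □

## 4. Duplication of variables and Ehrhart rings

The ring of Theorem 3.5 has generators of different degrees. We correct this by replacing each generator with a product of new variables. This familiar substitution is a counterpart of the parallelization of [5, Chapter 3]. It duplicates coordinates of the relations, where parallelization duplicates vertices.

Let $L\subset\mathbb Z^N$ be a subgroup with $\mathbb Z^N/L$ torsion-free, and let $\Lambda_L$ be the image of $\mathbb N^N$ in this quotient. By the definition of normality, $\Lambda_L$ is normal if and only if it has the following *integer rounding property*:

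$(*)$ if $b\in\mathbb Z^N$ and $b+\xi\ge0$ for some $\xi\in\mathbb RL$, then $b+\eta\ge0$ for some $\eta\in L$.

**Proposition 4.1.** *Let $R=K[\Lambda]$ be a normal monomial subring. There is a lattice polytope $Q$, depending only on $\Lambda$, that has the integer decomposition property and satisfies*
$$P_{A(Q)}=(1+t)^{\dim A(Q)-\dim R}\,P_R.$$

**Proof.** Let $m_1,\ldots,m_N$ be the minimal monomial generators of $R$, and let $d_1,\ldots,d_N$ be their degrees. Let $L\subset\mathbb Z^N$ be the lattice of relations among their exponents.

Put $N'=\sum d_i$. Let $\delta\colon\mathbb Z^N\to\mathbb Z^{N'}$ repeat the $i$th coordinate $d_i$ times, and set $L'=\delta(L)$. The group $\mathbb Z^{N'}/L'$ is torsion-free, because $\mathbb Z^N/L$ is torsion-free and $\delta$ is a split injection. The sum of the coordinates vanishes on $L'$, so $R'=K[\Lambda_{L'}]$ is standard graded.

Given $b'=(b'_{ij})\in\mathbb Z^{N'}$, put $b_i=\min_jb'_{ij}$. Then $b'+\delta(\xi)\ge0$ if and only if $b+\xi\ge0$. Thus $(*)$ passes from $L$ to $L'$, and $R'$ is normal.

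Let $Q$ be the convex hull of the generators of $\Lambda_{L'}$, with respect to the lattice $\mathbb Z^{N'}/L'$. Normality gives $R'=A(Q)$, and $Q$ has the integer decomposition property.

The toric ideal of $R'$ is generated by the binomials of $L'$. These arise from the binomials of $L$ by substituting $X_{i1}\cdots X_{id_i}$ for the $i$th variable. Therefore
$$R'\simeq R[X_{ij}]/(f_1,\ldots,f_N),\qquad f_i=m_i-X_{i1}\cdots X_{id_i}.$$
The $f_i$ are homogeneous and linearly independent modulo the square of the maximal graded ideal. The ring $R[X_{ij}]$ is Cohen–Macaulay by Hochster's theorem [8], and
$$\dim R'=N'-\operatorname{rank}L=\dim R[X_{ij}]-N.$$
Hence $f_1,\ldots,f_N$ is a regular sequence. Applying (1) to the variables $X_{ij}$ and to the $f_i$ gives $P_{R'}=(1+t)^{N'-N}P_R$. Finally, $N'-N=\dim R'-\dim R$. □

**Theorem 4.2.** *There is a lattice polytope $Q$ with the integer decomposition property such that, over every field,*
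$$P_{A(Q)}(t)=\frac{(1+t)^{\dim Q+1}}{\Delta_e(t)}.$$
*Thus the homogeneous coordinate ring of a projectively normal toric variety can have a transcendental Poincaré series.*

**Proof.** Apply Proposition 4.1 to the ring of Theorem 3.5, which has dimension $n$, and use Lemma 3.4. □

Our rings have very large dimension, and they are not Gorenstein. The construction leaves the following questions open.

**Problem 4.3.** What is the least dimension of a normal monomial subring with an irrational Poincaré series? Can such a ring be Gorenstein?
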